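\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\bp}{{\boldsymbol{p}}}
\newcommand{\CC}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{\sc The KP Hierarchy \\ in three Miwa coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conjugate nets which arise from the KP hierarchy in finitely many Miwa
coordinates with arbitrary nonzero weights are characterized. It is proved
that KP $\tau$-functions are in one-to-one correspondence with the solutions of
a single Darboux system, in three or more variables, which have power
singularities on the diagonals. The correspondence preserves convergence in
both directions. It fails exactly when the weights are all positive integers
or all negative integers. It is also shown that every finite jet of every
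conjugate net is reached by a polynomial $\tau$-function if and only if no
weight is an integer.
\end{abstract}

\section{Introduction}

The Kadomtsev-Petviashvili (KP) hierarchy is an infinite family of commuting
flows whose solutions are described by $\tau$-functions of the times
$\bt=(t_1,t_2,\ldots)$, or equivalently by points of an infinite-dimensional
Grassmannian \cite{Sato,DJKM}. The Darboux system
\begin{equation}\label{darboux}
\frac{\partial\beta_{ij}}{\partial x_k}=\beta_{ik}\beta_{kj},\qquad
i,j,k\in\{1,\ldots,N\}\ \mbox{distinct},
\end{equation}
is a finite system of equations. It governs the rotation coefficients of
$N$-dimensional conjugate nets \cite{Dar}, and it forms the first level of the
$N$-component KP hierarchy \cite{DMMMS}.

A link between (\ref{darboux}) and the one-component hierarchy is supplied by
the substitution of Miwa \cite{Miwa},
\begin{equation}\label{miwa}
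\bt(\bx)=\sum_{i=1}^N p_i[x_i],\qquad
[z]:=\Big(z,\frac{z^2}{2},\frac{z^3}{3},\ldots\Big).
\end{equation}
Following an observation in \cite{BK}, Konopelchenko and Mart\'\i nez Alonso
\cite{KM} used infinitely many variables of weights $p_i=\pm1$. They proved
that each $\tau$-function solves a Darboux system in the variables of weight
$1$, and another one in the variables of weight $-1$.

The Darboux system has since been regarded as a generating equation for the KP
hierarchy, much as in the earlier treatment of KdV in \cite{NHJ}. Its
Lagrangian structure was developed from this point of view in
\cite{N1,FNR,N2}, and its scalar form was recently identified with the
generating PDE in \cite{XFP}. In these works the equations carry free
parameters, and the hierarchy is recovered by expanding in them. Likewise, the
equivalence of Fay's identity with the hierarchy \cite{TT,Sh} concerns a
function which is already given for all values of $\bt$. Such results do not
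say which solutions of one fixed system (\ref{darboux}) come from a
$\tau$-function, nor whether they determine it. To our knowledge these
questions have not been answered.

The aim of this paper is to answer them. We extend the construction of
\cite{KM} to arbitrary nonzero complex weights and prove its converse. Suppose
that the coefficients $\beta_{ij}$ of a net are products of powers of the
differences $x_k-x_l$ and of nonvanishing holomorphic functions. Under a
nondegeneracy condition, the exponents are then forced to be those of a Miwa
substitution (Proposition \ref{intrinsic}). Unless the weights are all positive
integers or all negative integers, the net comes, after a change of gauge, from
exactly one normalized $\tau$-function (Theorem \ref{main}). Three variables
are enough, and no dependence on further times or parameters is assumed. The
behaviour on the diagonals is essential: for non-integer weights the KP nets
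obey no local differential relation beyond (\ref{darboux})
(Theorem \ref{jets}).

\section{$\tau$-functions and affine coordinates}

By a $\tau$-function we mean a formal power series $\tau(\bt)$ which solves the
KP bilinear identity. It is {\em normalized} if $\tau(\boldsymbol 0)=1$. Its
Cauchy-Baker function is
\begin{equation}\label{cb}
\chi(z,w;\bt):=\frac{\tau(\bt-[z]+[w])}{(z-w)\,\tau(\bt)}
=\frac1{z-w}+A(z,w;\bt),
\end{equation}
where $A$ is a power series in all its arguments. We need two standard facts
\cite{Sato,DJKM,AZ}.
\begin{itemize}
\item[(1)] The map
\[
\tau\mapsto C(z,w):=A(z,w;\boldsymbol 0)=\sum_{r,s\ge0}C_{rs}z^rw^s
\]
is a bijection from the normalized $\tau$-functions onto $\CC[[z,w]]$. The
$C_{rs}$ are affine coordinates on the big cell of the Sato Grassmannian. Up to
sign, the coefficients of $\tau$ in Schur functions are the minors of the
matrix $C=(C_{rs})$. Hence $\tau$ is a polynomial whenever $C(z,w)$ is.
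\item[(2)] Fay's identity holds. With $\bt'=\bt-[u]+[v]$, it reads
\[
\frac{(z-u)(w-v)}{(z-v)(w-u)}\,\chi(z,w;\bt')
=\chi(z,w;\bt)-\frac{\chi(z,v;\bt)\chi(u,w;\bt)}{\chi(u,v;\bt)} .
\]
\end{itemize}
Put $D(u):=\sum_{n\ge1}u^{n-1}\partial/\partial t_n$. The terms of first order
in $v-u$ in (2) give
\begin{equation}\label{dfay}
D(u)\chi(z,w)+\Big(\frac1{z-u}-\frac1{w-u}\Big)\chi(z,w)=\chi(z,u)\chi(u,w).
\end{equation}
In terms of $A$ this is
\begin{equation}\label{ric}
\begin{split}
D(u)A(z,w)={}&-\frac{A(z,w)-A(u,w)}{z-u}+\frac{A(z,w)-A(z,u)}{w-u}\\
&+A(z,u)A(u,w),
\end{split}
\end{equation}
a generating form of the well known Riccati equations for the affine
coordinates (see \cite{N1,Tak}). Since $A(z,z)=-D(z)\log\tau$, the case $w=z$
of (\ref{ric}) yields
\begin{equation}\label{two}
D(z)D(u)\log\tau+\frac1{(z-u)^2}=-\chi(z,u)\chi(u,z).
\end{equation}

\section{Weighted Miwa variables and regular nets}

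Throughout the paper $N\ge3$, the weights $\bp=(p_1,\ldots,p_N)$ are nonzero
complex numbers, $\partial_k:=\partial/\partial x_k$ and $x_{ij}:=x_i-x_j$. We
write $A(z,w;\bx)$ for the result of substituting (\ref{miwa}) in $A$. Let
\[
\delta^z_kF:=\frac{F-F|_{z=x_k}}{z-x_k},\qquad
\delta^w_kF:=\frac{F-F|_{w=x_k}}{w-x_k},\qquad
\nabla_k:=\partial_k+p_k(\delta^z_k-\delta^w_k).
\]
Divided differences are symmetric in their nodes, so the operators $\nabla_k$
commute. On functions of $\bt(\bx)$ we have $\partial_k=p_kD(x_k)$. Thus
(\ref{ric}) becomes
\begin{equation}\label{R}
\nabla_kA=p_kA(z,x_k;\bx)A(x_k,w;\bx),\qquad
A(z,w;\boldsymbol 0)=C(z,w).
\end{equation}
It follows that the series
\begin{equation}\label{map}
a_{ij}(\bx):=A(x_i,x_j;\bx),\qquad i\ne j,
\end{equation}
satisfy, for distinct $i,j,k$,
\begin{equation}\label{D}
\partial_ka_{ij}=p_k\Big(\frac{a_{kj}-a_{ij}}{x_{ik}}
+\frac{a_{ik}-a_{ij}}{x_{kj}}+a_{ik}a_{kj}\Big).
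\end{equation}
Direct substitution shows that (\ref{D}) is the Darboux system (\ref{darboux})
for
\begin{equation}\label{beta}
\beta_{ij}=p_j\,\frac{G_i}{G_j}\Big(\frac1{x_{ij}}+a_{ij}\Big),\qquad
G_i:=\prod_{k\ne i}x_{ik}^{-p_k}.
\end{equation}
For $p_i=1$ these are, up to gauge factors, the coefficients of \cite{KM}.

We define a {\em regular net of weight $\bp$} to be any solution
$a=(a_{ij})_{i\neq j}$ of (\ref{D}) in $\CC[[\bx]]$. It is {\em holomorphic} if
the series converge near the origin. This notion can be described without
reference to weights or to the KP hierarchy. Recall that (\ref{darboux}) is
invariant under the gauge transformations
$\beta_{ij}\mapsto\lambda_j(x_j)\beta_{ij}/\lambda_i(x_i)$. By a {\em unit} we
mean a function which is holomorphic and nonzero at the origin.

\begin{proposition}\label{intrinsic}
Let $\beta$ be a solution of (\ref{darboux}) of the form
\[
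\beta_{ij}=u_{ij}\prod_{k<l}x_{kl}^{\,\alpha_{ij}(kl)},
\]
with units $u_{ij}$ and complex exponents $\alpha_{ij}(kl)=\alpha_{ij}(lk)$.
Assume that $\alpha_{ij}(ik)\ne0$ and $\alpha_{ij}(jk)\ne0$ for all $k\ne i,j$.
Then a gauge transformation by units takes $\beta$ to a holomorphic regular
net, whose weight is uniquely determined. Conversely, every holomorphic regular
net has this form.
\end{proposition}

\begin{proof}
The converse is clear from (\ref{beta}). For the direct statement, fix distinct
$i,j,k$ and consider the equation
$\partial_k\log\beta_{ij}=\beta_{ik}\beta_{kj}/\beta_{ij}$. Its left side is
meromorphic, so the exponents $\gamma:=\alpha_{ik}+\alpha_{kj}-\alpha_{ij}$ are
integers. The terms of lowest degree give
\[
\sum_{l\in S}\frac{\alpha_{ij}(kl)}{x_{kl}}=c\prod_{m<l}x_{ml}^{\gamma(ml)},
\qquad S:=\{l\neq k:\alpha_{ij}(kl)\neq0\},
\]
where $c\ne0$ and $i,j\in S$. The right side must therefore be
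$M/\prod_{l\in S}x_{kl}$ with $M$ independent of $x_k$. The residues at
$x_k=x_i$ and $x_k=x_j$ are nonzero constants. Hence $M$ is proportional both
to $\prod_{l\in S\setminus\{i\}}x_{il}$ and to
$\prod_{l\in S\setminus\{j\}}x_{jl}$. This forces $S=\{i,j\}$, with $M$ a
multiple of $x_{ij}$ and
\[
\alpha_{ij}(kj)=-\alpha_{ij}(ki)=:p_k^{ij}.
\]

Let $F_{ij}$ be $\alpha_{ij}$ with its $(ij)$ entry increased by one. The value
of $\gamma$ just found means that $F_{ik}+F_{kj}=F_{ij}$ for all distinct
$i,j,k$, and this implies $F_{ji}=-F_{ij}$. The $(il)$ entries of these
relations give $p_l^{ij}=p_l^{ik}$ (when $l\neq i,j,k$) and
$p_l^{ij}=p_l^{ji}$. Thus $p_l^{ij}=p_l$ depends on $l$ only. The $(ij)$ entry
gives $F_{ij}(ij)=p_i-p_j$.

Consequently $\beta_{ij}=p_jG_ib_{ij}/(G_jx_{ij})$ with units $b_{ij}$, and
(\ref{darboux}) reads
\[
x_{ik}x_{kj}\,\partial_kb_{ij}=p_kx_{ij}(b_{ik}b_{kj}-b_{ij}).
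\]
Setting $x_i=x_j$, we see that $b_{ij}$ reduces there to a function
$c_{ij}(x_i)$ of one variable. Setting $x_k=x_i$ and then $x_j=x_i$, we get
$c_{ik}c_{kj}=c_{ij}$. Hence $c_{ij}=\lambda_i/\lambda_j$, with $\lambda_1=1$
and $\lambda_i=c_{i1}$. After the gauge transformation by these $\lambda_i$ we
have $b_{ij}=1$ on $x_i=x_j$. This means that $b_{ij}=1+x_{ij}a_{ij}$ with
$a_{ij}$ holomorphic.
\end{proof}

We call $\bp$ {\em exceptional} if all the $p_i$ are positive integers or all
are negative integers. Our main result, which is proved in Sections 4 and 5,
is the following.

\begin{theorem}\label{main}
Let $N\ge3$ and $\bp\in(\CC\setminus\{0\})^N$.
\begin{itemize}
\item[(a)] If $\bp$ is not exceptional, the map $\tau\mapsto a$ defined by
(\ref{map}) is a bijection from the normalized KP $\tau$-functions onto the
regular nets of weight $\bp$.
\item[(b)] In that case the net is holomorphic if and only if $C(z,w)$
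converges near the origin.
\item[(c)] If $\bp$ is exceptional, the map is neither injective nor
surjective.
\end{itemize}
\end{theorem}

Let us first write the map explicitly. Put $E(u):=\prod_k(1-x_ku)^{p_k}$ and
define
\[
\sum_{r\ge0}\varphi_r(z)u^r:=\frac{E(u)}{1-zu},\qquad
\sum_{s\ge0}\varphi^*_s(w)u^s:=\frac{1}{E(u)(1-wu)} .
\]
The polynomial $\varphi_r$ is homogeneous of degree $r$ in $(z,\bx)$ and monic
of degree $r$ in $z$, and similarly for $\varphi_s^*$. The generating functions
show that $\nabla_k\varphi_r(z)=\nabla_k\varphi^*_s(w)=0$. In particular
$\theta_i=\varphi_r(x_i)$ and $\theta^*_i=\varphi^*_s(x_i)$ solve the
Euler-Poisson-Darboux systems
\begin{equation}\label{epd}
x_{ik}\,\partial_k\theta_i=p_k(\theta_k-\theta_i),\qquad
x_{ik}\,\partial_k\theta^*_i=p_k(\theta^*_i-\theta^*_k),\qquad k\ne i.
\end{equation}
For any solutions of (\ref{epd}) we have
\[
p_k\partial_l(\theta^*_k\theta_k)
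=p_kp_l\,\frac{\theta^*_k\theta_l-\theta^*_l\theta_k}{x_{kl}},
\]
which is symmetric in $k,l$. So there are homogeneous polynomials
$\Omega_{sr}(\bx)$ of degree $r+s+1$ with
$\partial_k\Omega_{sr}=p_k\varphi^*_s(x_k)\varphi_r(x_k)$. Then
\begin{equation}\label{series}
A=\sum_{r,s\geq 0}\varphi_r(z)X_{rs}\varphi^*_s(w),\qquad
X:=C+C\Omega C+C\Omega C\Omega C+\cdots.
\end{equation}
Indeed, $\partial_kX=X(\partial_k\Omega)X$ shows that this series solves
(\ref{R}), and (\ref{R}) determines the expansion of $A$ in $\bx$ recursively.
Formula (\ref{series}) is the usual direct linearization (see \cite{FN,Tak}),
written in the coordinates (\ref{miwa}). We note two consequences.
\begin{itemize}
\item[(i)] The terms of degree $n$ in $a_{ij}$ are
$\sum_{r+s=n}C_{rs}\varphi_r(x_i)\varphi^*_s(x_j)$, plus a polynomial in the
$C_{rs}$ with $r+s<n$.
\item[(ii)] If $C(z,w)$ converges, so does $A$. To see this, let
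$|C_{rs}|\le KR^{r+s}$ and $|x_k|,|z|,|w|\le\rho$. Cauchy's estimate on
$|u|=1/(2\rho)$ gives $|\varphi_r|,|\varphi^*_r|\le K'(2\rho)^r$. Hence
$|\Omega_{sr}|\le K''\rho\,(2\rho)^{r+s}$, with $K',K''$ independent of $\rho$.
For small $\rho$, (\ref{series}) is dominated by a geometric series.
\end{itemize}

\section{The linearized Darboux system}

The main step towards Theorem \ref{main} is to find the polynomial solutions of
\begin{equation}\label{lin}
\partial_ka_{ij}=p_k\Big(\frac{a_{kj}-a_{ij}}{x_{ik}}
+\frac{a_{ik}-a_{ij}}{x_{kj}}\Big),\qquad i,j,k\ \mbox{distinct}.
\end{equation}
If $\bp$ is not exceptional, we can number the variables and choose an index
$\nu$, possibly equal to $1$, so that
\begin{equation}\label{nonres}
p_1\notin\{1,2,3,\ldots\},\qquad p_\nu\notin\{-1,-2,-3,\ldots\}.
\end{equation}

\begin{proposition}\label{linear}
If (\ref{nonres}) holds, every solution of (\ref{lin}) in homogeneous
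polynomials of degree $n$ has the form
\[
a_{ij}=\sum_{r+s=n}\gamma_{rs}\,\varphi_r(x_i)\varphi^*_s(x_j),\qquad
\gamma_{rs}\in\CC .
\]
\end{proposition}

\begin{proof}
The idea is to replace the argument $x_i$ of $a_{ij}$ by a free spectral
parameter $z$, constructing one derivative at $z=x_1$ at a time. For a family
$f=(f_j)$ in $\CC(\bx)[z]$ we set
\[
(\nabla_kf)_j:=\partial_kf_j+p_k\delta^z_kf_j-p_k\frac{f_j-f_k}{x_{jk}},
\qquad j\ne k.
\]
If $F\in\CC(\bx)[z,w]$ interpolates the values $F(z,x_j)=f_j$, this expression
equals $(\nabla_kF)(z,x_j)$. Therefore
\begin{equation}\label{flat}
(\nabla_k\nabla_lf)_j=(\nabla_l\nabla_kf)_j,\qquad j,k,l\ \mbox{distinct}.
\end{equation}

Given $m\ge1$, put $m_1=m$, $m_k=1$ for $k\neq1$, and
$Q=\prod_k(z-x_k)^{m_k}$. For distinct indices write
\[
Q_j=\frac{Q}{z-x_j},\qquad Q_{jk}=\frac{Q_j}{z-x_k},\qquad
Q_{jkl}=\frac{Q_{jk}}{z-x_l}.
\]
A {\em lift of level $m$} is a family of homogeneous polynomials
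$f_j\in\CC[\bx,z]$ of degree $n$ such that
\begin{itemize}
\item $\deg_zf_j<\deg_zQ_j$, and $f_j(x_i)=a_{ij}$ for $i\ne j$;
\item $Q_{jk}$ divides $(\nabla_kf)_j$ in $\CC(\bx)[z]$ for all $j\ne k$.
\end{itemize}
As $\deg_z(\nabla_kf)_j\le\deg_zQ_{jk}$, the second condition means that
\begin{equation}\label{e}
(\nabla_kf)_j=e_{kj}Q_{jk},\qquad e_{kj}\in x_{jk}^{-1}\CC[\bx].
\end{equation}

\medskip\noindent{\em Step 1. There is a lift of level $1$.}
Let $f_j$ be the Lagrange polynomial which takes the values $a_{ij}$ at the
nodes $x_i$, $i\ne j$. By (\ref{lin}), $x_{ik}$ divides $a_{kj}-a_{ij}$, so the
coefficients of $f_j$ are polynomials. Equation (\ref{lin}) says exactly that
$(\nabla_kf)_j$ vanishes at $z=x_i$ for $i\ne j,k$.

\medskip\noindent{\em Step 2. For any lift, the $e_{kj}$ are polynomials.}
Let $g$ be the restriction of $f_j-f_k$ to $x_k=x_j$. Multiplying (\ref{e}) by
$x_{jk}$ and restricting, we get $g=d\,Q_{jk}$ with $d$ a polynomial in $\bx$.
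Choose a third index $l$. The restriction of
$(\nabla_lf)_j-(\nabla_lf)_k$ to $x_k=x_j$ gives
\[
\partial_lg+p_l\delta_l^zg-\frac{p_l\,g}{x_{jl}}
=(e_{lj}-e_{lk})\,\frac{z-x_j}{z-x_l}\,Q_{jk}.
\]
Since $Q_{jk}$ vanishes at $z=x_l$, the left side equals
\[
\Big(\partial_ld+\frac{(p_l-m_l)d}{z-x_l}-\frac{p_l\,d}{x_{jl}}\Big)Q_{jk}.
\]
Dividing by $Q_{jk}$ and putting $z=x_j$, we obtain
$x_{jl}\partial_ld=m_ld$. Thus $d\,x_{jl}^{m_l}$ is independent of $x_l$, which
for a polynomial $d$ implies $d=0$. So $x_{jk}$ divides $f_j-f_k$, and
$e_{kj}\in\CC[\bx]$.

\medskip\noindent{\em Step 3. A lift of level $m$ produces one of level $m+1$.}
For a family $\eta=(\eta_j)$ in $\CC(\bx)[z]$ and $j\ne l$, define
\[
(M_l\eta)_j:=(z-x_l)\partial_l\eta_j+(p_l-m_l)\eta_j
-p_l\frac{(z-x_l)\eta_j-(z-x_j)\eta_l}{x_{jl}} .
\]
From the definitions, $\nabla_l$ maps the family $(Q_j\eta_j)_j$ to
$(Q_{jl}(M_l\eta)_j)_j$. For $l\neq k$ it maps $(Q_{jk}\eta_j)_{j\ne k}$ to
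$(Q_{jkl}(M_l\eta)_j)_{j\neq k,l}$. If a bar denotes the value at $z=x_1$, then
for $j,l\ne1$
\begin{equation}\label{bar}
\overline{(M_l\eta)_1}=\partial_l(x_{1l}\bar\eta_1),\qquad
\overline{(M_1\eta)_j}=(p_1-m)\bar\eta_j-p_1\bar\eta_1 .
\end{equation}
Now put $f'_j:=f_j+Q_j\eta_j$, where
\[
\eta_1:=-\frac1{x_{12}}\int_{x_1}^{x_2}e_{21}\,dx_2,\qquad
\eta_j:=\frac{p_1\eta_1-e_{1j}}{p_1-m}\quad(j\ne1).
\]
By Step 2 and (\ref{nonres}) these are polynomials in $\bx$. The $f'_j$ are
homogeneous of degree $n$, and they have the required values and degree in $z$.
Moreover
\[
(\nabla_kf')_j=Q_{jk}\ell_{kj},\qquad \ell_{kj}:=e_{kj}+(M_k\eta)_j .
\]
It remains to show that $\bar\ell_{kj}=0$ for all $j\neq k$.

By (\ref{bar}) and the choice of $\eta$, we have $\bar\ell_{21}=0$ and
$\bar\ell_{1j}=0$ for $j\neq1$. Write $\ell_k=(\ell_{kj})_{j\ne k}$. Then
(\ref{flat}) gives
\[
(M_l\ell_k)_j=(M_k\ell_l)_j .
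\]
For $j=1$, $l=2$, $k\ge3$, this implies
\[
\partial_2(x_{12}\bar\ell_{k1})=\partial_k(x_{1k}\bar\ell_{21})=0.
\]
Since $\bar\ell_{k1}=e_{k1}+\partial_k(x_{1k}\eta_1)$ is a polynomial, it must
vanish. For $l=1$ and $j,k\neq1$, we get
\[
(p_1-m)\bar\ell_{kj}-p_1\bar\ell_{k1}=\overline{(M_k\ell_1)_j}.
\]
The right side is a linear combination of $\bar\ell_{1j}$,
$\partial_k\bar\ell_{1j}$ and $\bar\ell_{1k}$, so it is zero. Hence
$\bar\ell_{kj}=0$.

\medskip\noindent{\em Step 4. Separation of variables.}
For large $m$ the degree of $Q_{jk}$ exceeds $n-1$, so (\ref{e}) forces
$(\nabla_kf)_j=0$. Expand
\[
f_j=\sum_{r+s=n}c^{(s)}_j\varphi_r(z),
\]
where $c_j^{(s)}\in\CC[\bx]$ is homogeneous of degree $s$. Since
$\nabla_k\varphi_r=0$, each family $c=c^{(s)}$ solves the second system in
(\ref{epd}). It suffices to show that $c_j$ is a constant multiple of
$\varphi^*_s(x_j)$, with the same constant for all $j$.

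The coefficient of $x_\nu^s$ in $\varphi^*_s(x_\nu)$ is
$(p_\nu+1)\cdots(p_\nu+s)/s!\ne0$. After subtracting a multiple of this
solution, we may assume that $c_\nu$ does not contain the monomial $x_\nu^s$.
Suppose that $c\neq0$. Let $\sigma$ be the largest degree in $x_\nu$ of the
$c_j$, and let $c'_j$ be the coefficient of $x_\nu^\sigma$ in $c_j$. The
equations $x_{\nu k}\partial_kc_\nu=p_k(c_\nu-c_k)$ show that $c'_\nu$ is a
constant. By homogeneity and our assumption, $c'_\nu=0$. The equations
$x_{j\nu}\partial_\nu c_j=p_\nu(c_j-c_\nu)$ then give $(\sigma+p_\nu)c'_j=0$
for $j\neq\nu$. Since $\sigma+p_\nu\neq0$, all the $c'_j$ vanish, which is a
contradiction.
\end{proof}

\section{Reconstruction of the $\tau$-function}

We now prove Theorem \ref{main}. For parts (a) and (b) we assume
(\ref{nonres}).

\medskip\noindent{\bf Existence.}
Let $a$ be a regular net. Suppose that the $C_{rs}$ with $r+s<n$ have been
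chosen so that the corresponding net $a'$, with the other $C_{rs}$ equal to
zero, agrees with $a$ in degrees below $n$. The quadratic terms in (\ref{D})
for $a$ and $a'$ then agree in degree $n-1$. Hence the part of degree $n$ of
$a-a'$ solves (\ref{lin}). Proposition \ref{linear} provides constants
$\gamma_{rs}$, and by (i) the choice $C_{rs}=\gamma_{rs}$ for $r+s=n$ gives
agreement in degree $n$ as well. Induction produces a series $C$, and so a
$\tau$-function, whose net is $a$.

\medskip\noindent{\bf Uniqueness.}
Let $A$ be a solution of (\ref{R}) with net $a$, and write
\[
f_j:=A(z,x_j;\bx)=\sum_{r\ge0}f_{j,r}(\bx)(z-x_1)^r .
\]
At $w=x_j$, for $j\neq k$, equation (\ref{R}) reads
\begin{equation}\label{wave}
\partial_kf_j+p_k\frac{f_j-a_{kj}}{z-x_k}-p_k\frac{f_j-f_k}{x_{jk}}
=p_ka_{kj}f_k .
\end{equation}
For $j\ne1$ we have $f_{j,0}=a_{1j}$, and the case $k=1$ of (\ref{wave}) gives
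\begin{equation}\label{rec1}
(r+1-p_1)f_{j,r+1}=\partial_1f_{j,r}-p_1\frac{f_{j,r}-f_{1,r}}{x_{j1}}
-p_1a_{1j}f_{1,r}.
\end{equation}
Next take $j=1$, $k=2$ and multiply (\ref{wave}) by $z-x_2$. With $y:=x_{21}$
we find
\begin{equation}\label{rec2}
\begin{split}
y\,\partial_2f_{1,0}&=p_2\big[(1+ya_{21})a_{12}-a_{21}\big],\\
y\,\partial_2f_{1,r+1}&=\partial_2f_{1,r}
+p_2\Big[(1+ya_{21})f_{2,r+1}-\frac{f_{2,r}-f_{1,r}}{y}-a_{21}f_{2,r}\Big].
\end{split}
\end{equation}
In addition, $f_{1,r}=f_{2,r}$ on $y=0$. By (\ref{nonres}), these relations
determine all the $f_{j,r}$ recursively from $a$.

Finally, write $A=\sum_{s\geq 0}B_s(z;\bx)(w-x_\nu)^s$. Then $B_0=f_\nu$, and
(\ref{R}) with $k=\nu$ gives
\begin{equation}\label{rec3}
(s+1+p_\nu)B_{s+1}=\partial_\nu B_s+p_\nu\delta^z_\nu B_s
-p_\nu B_0\cdot\big(B_s|_{z=x_\nu}\big).
\end{equation}
Thus $a$ determines $A$, and hence also $C$ and $\tau$. This proves (a).
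Observe that (\ref{rec1})--(\ref{rec3}) compute the affine coordinates of
$\tau$ from the net by an explicit algorithm.

\medskip\noindent{\bf Convergence.}
One implication of (b) is (ii). For the other, assume that $a$ is holomorphic.
We estimate the recursions by Ovsyannikov's method of shrinking radii. Expand
functions of $\bx$ in the coordinates $y_1=x_1$ and $y_j=x_{j1}$ $(j\ge2)$, so
that $y=y_2$ and $\partial_2=\partial/\partial y_2$. Put
\[
\|g\|_\rho:=\sum_\alpha|g_\alpha|\rho^{|\alpha|}.
\]
This norm is submultiplicative. Restriction to $y=0$ has norm at most $1$, and
exact division by a coordinate has norm at most $1/\rho$. For $\rho'<\rho$ we
have $\|\partial g/\partial y_j\|_{\rho'}\le\|g\|_\rho/(\rho-\rho')$.

Let $J$ be the operator which divides the coefficient of $y^s$ by $s$ for
$s\ge1$ and removes the term with $s=0$. Then $f_{1,r}$ is $f_{2,r}|_{y=0}$
plus $J$ applied to the appropriate right side of (\ref{rec2}). We have
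$\|J\|\le1$ and $\|J\partial_2\|\le2/\rho$. So, in spite of the derivative in
(\ref{rec2}), this step involves no loss of radius.

Choose $\rho_0$ such that all $\|a_{ij}\|_{2\rho_0}$ are finite, and let
$\mu_r(\rho):=\max_j\|f_{j,r}\|_\rho$. Then $\mu_0(2\rho_0)<\infty$. By
(\ref{nonres}), $|r+1-p_1|\ge c(r+1)$ for some $c>0$. Therefore (\ref{rec1})
and (\ref{rec2}) give, with a constant $K$ independent of $r,\rho,\rho'$,
\[
\mu_{r+1}(\rho')\le K\Big(1+\frac1{(r+1)(\rho-\rho')}\Big)\mu_r(\rho),
\qquad\rho_0\le\rho'<\rho\le2\rho_0 .
\]
Passing from $2\rho_0$ to $\rho_0$ in $r$ equal steps, and using
$r^r/r!\le e^r$, we obtain
\[
\mu_r(\rho_0)\le K^r\prod_{s=1}^r\Big(1+\frac{r}{s\rho_0}\Big)\mu_0(2\rho_0)
\le\big(eK(1+\rho_0^{-1})\big)^r\mu_0(2\rho_0).
\]
Hence the $f_j$ converge, and in particular $B_0$ does.

Now use the same kind of norm in the coordinates $(z-x_\nu,\bx)$, with a
smaller $\rho_0$. In these coordinates $\delta^z_\nu$ and restriction to
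$z=x_\nu$ are bounded operators, and $|s+1+p_\nu|\ge c(s+1)$ for some $c>0$. So
(\ref{rec3}) gives the same inequality for $\|B_s\|$ as we had for $\mu_r$. It
follows that $A$ converges, and so does $C$. This proves (b).

\medskip\noindent{\bf Exceptional weights.}
The substitution
\begin{equation}\label{dual}
\tau(\bt)\to\tau(-\bt),\qquad \bp\to-\bp,\qquad a_{ij}\to-a_{ji}
\end{equation}
preserves (\ref{map}) and (\ref{D}). We may thus assume that the $p_i$ are
positive integers. Let $P$ be their sum. The function $E(u)/(1-x_iu)$ is a
polynomial of degree $P-1$ in $u$, so $\varphi_r(x_i)=0$ and $\Omega_{sr}=0$
for $r\ge P$. By (\ref{series}) the net depends only on the $C_{rs}$ with
$r<P$, and the map is not injective. Furthermore, the terms of degree at most
$2m$ of the nets in its image depend polynomially on at most $P(2m+1)$
parameters.

On the other hand, for $\alpha\geq0$ the polynomials
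\[
\theta_i^{(\alpha)}:=\int_0^{x_1}\frac{\xi^\alpha}{\xi-x_i}
\prod_k(\xi-x_k)^{p_k}\,d\xi
\]
are homogeneous of degree $\alpha+P$ and solve the first system in
(\ref{epd}). The boundary term in $\partial_1\theta_i^{(\alpha)}$ vanishes for
$i\neq1$. Use these polynomials in place of $\varphi_r(x_i)$ to define
$\Omega$, and form $X$ as in (\ref{series}) from any finite matrix
$(C'_{\alpha s})$. Then (\ref{epd}) and $\partial_kX=X(\partial_k\Omega)X$ show
that
\[
a_{ij}=\sum_{\alpha,s}\theta_i^{(\alpha)}X_{\alpha s}\varphi^*_s(x_j)
\]
is a holomorphic regular net.

Let $C'$ be supported on $m\le\alpha+P+s\le2m$. The nonlinear terms of $a$ then
have degree greater than $2m$. Products
$\theta_1^{(\alpha)}\varphi^*_s(x_2)$ of the same total degree are linearly
independent, because they vanish on $x_1=0$ to the distinct orders
$\alpha+p_1$. So, for $m\geq P$, the truncations at degree $2m$ of these nets
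fill a vector space of dimension $\sum_{d=m}^{2m}(d-P+1)$. For large $m$ this
exceeds $P(2m+1)$, and the map is not surjective. The proof of
Theorem \ref{main} is complete. \qed

\medskip
Let us point out some consequences.
\begin{itemize}
\item[(1)] The gauge transformations by units which preserve the form
(\ref{beta}) have all $\lambda_i$ equal to a single function
$\lambda(z)=\lambda(0)\exp\sum_nc_nz^n/n$. They act by
$\tau\mapsto\tau\exp\sum_nc_nt_n$. Thus, for non-exceptional weights, the gauge
classes of the nets in Proposition \ref{intrinsic} correspond bijectively to
the $\tau$-functions with convergent $C$, taken modulo such factors.
\item[(2)] A regular net of non-exceptional weight extends in exactly one way
to a regular net in any larger number of variables, with prescribed nonzero
weights, which reduces to it when the new variables vanish. In particular, a
three-dimensional regular net of non-exceptional weight determines the
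infinite-dimensional nets of \cite{KM}.
\item[(3)] In the setting of \cite{KM}, a Darboux system in finitely many
variables of weight $1$ alone neither determines nor guarantees a
$\tau$-function. The coupled system with weights $(1,1,-1)$ does both.
\end{itemize}

\section{Conjugate nets away from the diagonals}

We end by asking what remains of Theorem \ref{main} near a point $\bx^0$ with
distinct coordinates. Any polynomial $\tau$-function with
$\tau(\bt(\bx^0))\ne0$ defines a solution of (\ref{darboux}) near $\bx^0$,
through (\ref{map}) and (\ref{beta}).

\begin{theorem}\label{jets}
Every finite jet at $\bx^0$ of every holomorphic solution of (\ref{darboux}) is
obtained in this way if and only if none of the weights $p_i$ is an integer.
\end{theorem}

\begin{proof}
Suppose first that no weight is an integer. Write the given solution in the
form (\ref{beta}) near $\bx^0$. By (\ref{D}) and induction on $n$, its $n$-jet
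is determined by the numbers $\partial_i^r\partial_j^sa_{ij}(\bx^0)$ with
$r+s\le n$. It is enough to reproduce these.

For a polynomial $\tau$-function, let $A^{ij}_{rs}(\bx)$ be the coefficient of
$(z-x_i)^r(w-x_j)^s$ in the Taylor expansion of $A$ at $(x_i,x_j)$, where $i=j$
is allowed. Call $r+s$ its order. By (\ref{R}), each $\partial_kA^{ij}_{rs}$ is
a polynomial in coefficients of order at most $r+s+1$, with factors rational in
$\bx$ and regular off the diagonals. For $i\ne j$,
\[
\partial_iA^{ij}_{rs}=(r+1-p_i)A^{ij}_{r+1,s}+\cdots,\qquad
\partial_jA^{ij}_{rs}=(s+1+p_j)A^{ij}_{r,s+1}+\cdots,
\]
where the dots involve only orders at most $r+s$. Hence
\[
\partial_i^r\partial_j^sa_{ij}
=A^{ij}_{rs}\prod_{l=1}^r(l-p_i)\prod_{l=1}^s(l+p_j)
+\mbox{terms of order below }r+s .
\]
The products are nonzero. We can therefore set $A^{ii}_{rs}(\bx^0)=0$ and solve
successively for the other $A^{ij}_{rs}(\bx^0)$ with $r+s\le n$. By Hermite
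interpolation, some polynomial $\tilde C(z,w)$ has these Taylor coefficients at
the $N^2$ points $(x^0_i,x^0_j)$. Let $\tilde\tau$ be the polynomial
$\tau$-function with affine coordinates $\tilde C$. Then
$\tau(\bt):=\tilde\tau(\bt-\bt(\bx^0))$ has $A(z,w;\bx^0)=\tilde C(z,w)$, and
its net has the required jet.

Suppose now that some weight is an integer. By renumbering and (\ref{dual}), we
may assume that $p_1$ is a positive integer. For a solution of (\ref{darboux}),
consider the classical sequence of Laplace invariants \cite{Dar2}:
\begin{gather*}
h_0=-\beta_{12}\beta_{21},\qquad
h_1=h_0+\partial_1\partial_2\log\beta_{12},\\
h_{r+1}=2h_r-h_{r-1}+\partial_1\partial_2\log h_r .
\end{gather*}
It is defined at $\bx^0$ up to and including the first term which vanishes
there, and $h_r(\bx^0)$ depends only on the $2r$-jet of $\beta$.

For a KP net put $\tau_r:=\tau(\bt(\bx)-r[x_1]+r[x_2])$ and
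$\kappa_r:=(p_1-r)(p_2+r)$. Wherever $\tau_r\neq0$, identity (\ref{two}) gives
\[
H_r:=\partial_1\partial_2\log(x_{12}^{\kappa_r}\tau_r)
=\frac{\kappa_r}{x_{12}^2}\,\frac{\tau_{r+1}\tau_{r-1}}{\tau_r^2}.
\]
By (\ref{beta}), $H_0=h_0$ and $H_1-H_0=\partial_1\partial_2\log\beta_{12}$.
The second difference of $\kappa_r$ is $-2$, so the $H_r$ obey the same
recursion as the $h_r$. If $H_r(\bx^0)\neq0$ then $\tau_{r+1}(\bx^0)\ne0$. By
induction, $h_r=H_r$ as long as the sequence is defined. Since
$\kappa_{p_1}=0$, one of $h_0,\ldots,h_{p_1}$ vanishes at $\bx^0$.

However, for the solution of (\ref{darboux}) given by $\tau=1$ and non-integer
weights $\bp'$, we have $h_r=(p_1'-r)(p_2'+r)/x_{12}^2\ne0$ for every $r$. Its
jet of order $2p_1$ is therefore not reached with the weights $\bp$.
\end{proof}

In particular, the nets of \cite{KM}, whose weights are $\pm1$, all have
terminating Laplace sequences. With non-integer weights, polynomial
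$\tau$-functions of the one-component hierarchy approximate an arbitrary
holomorphic conjugate net to any finite order.

\end{document}
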